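# The Erdős–Ko–Rado theorem for Hermitian polar spaces of odd rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every prime power $q$ and every odd $n\ge5$, the largest sets of pairwise intersecting generators of $H(2n-1,q^2)$ are the point-pencils. This settles the case left open by Pepe, Storme and Vanhove in 2011, and so completes the Erdős–Ko–Rado theorem for generators of finite classical polar spaces. We also classify the largest sets of pairwise non-opposite chambers, removing the large-field hypothesis from the known classification and extending it to $H(2n-1,q^2)$, with a short list of exceptions.

## 1. Introduction

Let $\Pi$ be a finite classical polar space of rank $n\ge3$ over $\mathbb F_Q$. Dimensions are vector space dimensions, and *generators* are the $n$-spaces of $\Pi$. Every $(n-1)$-space lies in $Q^e+1$ generators. We assume $e>0$, which excludes only the hyperbolic quadrics. Put
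$$[j]=\frac{Q^j-1}{Q-1},\qquad M=Q^{n+e-1},\qquad T=M+1 .$$
Then $\Pi$ has $[n]T$ points. For $H(2n-1,q^2)$ we have $Q=q^2$, $e=1/2$ and $M=q^{2n-1}$.

Two $s$-spaces $S,S'$ are *opposite* if $S'\cap S^\perp=0$. For generators this means that they intersect trivially. Two flags of type $J\subseteq\{1,\dots,n\}$ are opposite if their members of each dimension are opposite. A *chamber* is a full flag $C=(C_1,\dots,C_n)$. An *EKR set* is a set of pairwise non-opposite flags of one type, and its *density* is the proportion of flags of that type that it contains.

There are two basic examples of density $1/T$: the points of a generator, and a *point-pencil*, which is the set of generators through a point.

### Previous results

Following Stanton [14], Pepe, Storme and Vanhove [13] determined the largest EKR sets of generators in all finite classical polar spaces except $H(2n-1,q^2)$ with $n\ge5$ odd. In $H(5,q^2)$ point-pencils are not the largest examples.

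In the remaining case, Ihringer and Metsch [10] improved the ratio bound. The best bound I know of is due to Metsch [11]:
$$\big((q^2+q+1)q^{2n-3}+1\big)\prod_{1\le i\le n-1,\ 2i\ne n\pm1}(q^{2i-1}+1).$$
This is roughly $q$ times the size of a point-pencil, so even the order of magnitude was unknown. Optimality of point-pencils is the first open problem posed by De Beule, Heering, Mattheus and Metsch [7].

For flags, De Beule, Mattheus and Metsch [8] proved the density bound $1/T$ when $e\ge1$ or $n$ is even. The extremal sets of chambers were classified in [7] for $e\ge1$ and $Q$ sufficiently large in terms of $n$.

### New results

**Theorem A.** Let $q$ be any prime power and let $n\ge5$ be odd. A set of pairwise intersecting generators of $H(2n-1,q^2)$ has at most
$$\prod_{i=1}^{n-1}(q^{2i-1}+1)$$
elements. Equality holds if and only if it is a point-pencil.

**Theorem B.** There is an absolute constant $q_0$ with the following property. Suppose that $\Pi$ is not $W(2n-1,2)\cong\mathcal Q(2n,2)$, not $H(5,q^2)$, and not $H(9,q^2)$ with $q<q_0$. Then every EKR set of flags of type $J\neq\emptyset$ has density at most $1/T$. Equality holds exactly in the following cases:

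1. $1\in J$, and the set consists of all flags whose point lies in a fixed generator.
2. $n\in J$, and the set consists of all flags whose generator lies in a fixed largest EKR set of generators.

The exception $\mathcal Q(2n,2)$ is necessary. Fix a hyperbolic hyperplane section $\mathcal Q^+$, and take all chambers with $C_{n-1}\subset\mathcal Q^+$ and $C_n\not\subset\mathcal Q^+$. This set has density $\frac{3}{2^n+1}\cdot\frac13=1/T$ and is of neither form above. It is an EKR set: if $C_{n-1}$ and $D_{n-1}$ are opposite, their common perp meets the quadric in a conic, exactly one point of this conic lies outside $\mathcal Q^+$, and both $C_n$ and $D_n$ contain that point.

The classification of chambers in the spaces excluded from Theorem B is not settled here. Theorem A has no exceptions.

### Method

The ratio bound fails to be sharp because of a single eigenspace $U_1$. Suppose a large EKR set $F$ has a non-zero component $g$ in $U_1$. We apply the independence of $F$ to both $1_F$ and $g1_F$, which shows that $g$ has small variance on $F$. Krein parameters control multiplication by $g$. Together these force more weight into the other eigenspaces than Parseval's identity allows.

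## 2. Preliminaries

For even $Q$ we identify $\mathcal Q(2n,Q)$ with $W(2n-1,Q)$. Functions are real, $\mathbb E$ is the uniform average, and $\langle f,f'\rangle=\mathbb E ff'$. Let $Af(x)$ be the average of $f$ over the flags opposite to $x$. We regard functions on $s$-spaces also as functions on chambers. This identification is isometric and commutes with $A$. "Module" refers to the isometry group.

We use three known facts.

**Fact 1** ([4, §9.4], [14], [16]). The functions on generators form an orthogonal sum $V_0\oplus\dots\oplus V_n$ of non-isomorphic irreducible modules. The sum $V_0\oplus\dots\oplus V_j$ is spanned by the functions $x\mapsto1[S\subseteq x]$ with $\dim S\le j$. On $V_j$, the operator $A$ has eigenvalue $(-1)^jQ^{-j(n-j+e)}$.

**Fact 2** ([3], [8], [9, Chapters 9–10]). The irreducible constituents of the module of functions on chambers are indexed by pairs of partitions $(\xi,\eta)$ with $|\xi|+|\eta|=n$. With $j=|\eta|$, the operator $A$ acts on the corresponding isotypic component as
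$$(-1)^jQ^{-j(n-j+e)-\delta(\xi)-\delta(\eta)} .$$
Here $\delta(\xi)$ is $\binom{|\xi|}2$ minus the sum of the contents (column minus row) of the boxes of $\xi$. Thus $\delta(\xi)=0$ if $\xi$ has at most one row, and $\delta(\xi)\ge|\xi|$ otherwise. The module $V_j$ has label $((n-j),(j))$. The multiplicities of $V_1$ and $V_n$ are $n$ and $1$.

**Fact 3.** Any two flags of the same type have a common opposite flag; this also holds in rank two [15, §3]. Call two chambers *adjacent* if they differ in one member. Unless $\Pi\cong W(2n-1,2)$, the chambers opposite to a given chamber form a connected set under adjacency [1], [2], [12].

A function on $s$-spaces has *degree one* if it has the form $S\mapsto\sum_{P\in S}v(P)$ for a function $v$ on points. Constants have degree one.

Let $\mathcal R$ be the $V_1$-isotypic component of the functions on chambers. When working with generators, put $\mathcal R=V_1$. Choose a module $V$ of functions on points that is mapped isomorphically onto $V_1$ by summing over the points of each generator. On chambers,
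$$\mathcal R=\Big\{C\mapsto\sum_{i=1}^n\sum_{P\in C_i}v_i(P)\ :\ v_1,\dots,v_n\in V\Big\}.\tag{1}$$
Indeed, the $i$-th summand embeds $V$, since its average for given $C_n$ is $\frac{[i]}{[n]}\sum_{P\in C_n}v_i(P)$. These $n$ copies of $V$ are independent. For if $\sum_i f_i(C_i)=0$, then each $f_i(C_i)$ agrees on adjacent chambers and is therefore constant.

For odd $j$ we have
$$j(n-j+e)-(n+e-1)=(j-1)(n+e-1-j).$$
So Fact 2 has the following consequences.

* Unless $e=1/2$ and $n$ is odd, the least eigenvalue of $A$ is $-1/M$. Its eigenspace is $\mathcal R$, except that it is $\mathcal R\oplus V_n$ when $e=1$ and $n$ is odd.
* In $H(2n-1,q^2)$ with $n\ge5$ odd, the functions on generators, or on chambers, decompose orthogonally as
$$\langle1\rangle\oplus V_n\oplus\mathcal R\oplus\mathcal N.\tag{2}$$
The eigenvalues on the first three summands are $1$, $-q^{-n}$ and $-1/M$. Those on $\mathcal N$ lie in $[-q^{-3n},q^{-2n}]$.

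For the last claim, $j(2n-2j+1)$ is at least $2n$ for even $2\le j\le n-1$, and at least $3n$ for odd $3\le j\le n-2$. For $j=0,1,n$, use the lower bound on $\delta$.

Call an EKR set $F$ of generators or chambers *tight* if $1_F-1/T$ is an eigenvector with eigenvalue $-1/M$. Equivalently,
$$A1_F=(1-1_F)/M .$$
In particular, a tight set is maximal under inclusion. Our main task is the following.

**Proposition 1.** Let $F$ be an EKR set of density exactly $1/T$, consisting of generators in a space covered by Theorem A, or of chambers in a space covered by Theorem B. Then $F$ is tight.

When $-1/M$ is the least eigenvalue, this is the equality case of the ratio bound. Sections 4–7 prove it for Hermitian spaces of odd rank. We first deduce the theorems.

## 3. The structure of tight sets

The next proof uses the distribution of a set relative to one of its members, as is done for generators in [13].

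**Lemma 2.** Let $2\le s\le n$. A maximal EKR set $X$ of $s$-spaces whose indicator has degree one is the set of all $s$-spaces through a point.

*Proof.* Fix $S\in X$. Say that an $s$-space $S'$ has *class $j$* if $S'\cap S^\perp=S'\cap S$ and this space has dimension $j$. Then also $S\cap S'^\perp=S\cap S'$. Let $p_j$ be the proportion of the spaces of class $j$ that belong to $X$.

By Witt's theorem, the stabiliser of $S$ is transitive on the points of $S$ and on the points outside $S^\perp$. Since $1_X$ has degree one, there are constants $\alpha,\alpha'$ with $p_j=\alpha[j]+\alpha'([s]-[j])$. Now $p_0=0$ and $p_s=1$, so $p_j=[j]/[s]$. This is also the proportion of the spaces of class $j$ that contain a given point of $S$.

Choose $S_1\in X$ of class $1$, and put $P=S\cap S_1$. Suppose $S'$ has class $s-1$ and $P\notin Z:=S\cap S'$. Then $Z\cap S_1^\perp=0$, so $S_1\cap Z^\perp=P$. As $P\notin S'^\perp$, the space $S'$ is opposite to $S_1$.

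Thus all members of $X$ of class $s-1$ contain $P$. By the value of $p_{s-1}$, they are exactly the spaces of class $s-1$ through $P$. This determines $P$ independently of $S_1$. So all members of class $1$ contain $P$, and by the value of $p_1$, every space of class $1$ through $P$ lies in $X$.

Suppose some $S''\in X$ is not contained in $P^\perp$. In $P^\perp/P$, choose an $(s-1)$-space $S'/P$ opposite both to $S/P$ and to the image of $S''\cap P^\perp$. Then $S'$ has class $1$, so $S'\in X$. But $S'$ is opposite to $S''$, a contradiction.

Hence all members of $X$ lie in $P^\perp$. By maximality, $X$ contains every $s$-space through $P$. If another member of $X$ yields a point $P'$ in the same way, then all $s$-spaces through $P$ lie in $P'^\perp$. Since $s\ge2$, this forces $P'=P$. So every member of $X$ contains $P$. ∎

For $e\ge1$ and large $Q$, the next lemma was proved in [7] by a different method.

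**Lemma 3.** Let $F$ be a tight set of chambers in a space covered by Theorem B. Then $1_F(C)$ depends only on $C_1$ or only on $C_n$.

*Proof.* By Section 2, $1_F(C)=1/T+\sum_if_i(C_i)$, where $Af_i=-f_i/M$ and $f_i$ has degree one for $i<n$.

By maximality, the complement of $F$ is the union, over $D\in F$, of the sets of chambers opposite to $D$. By Fact 3 these sets are connected and meet pairwise, so the complement is connected. Two adjacent chambers outside $F$ give the same value to every $f_i$. Hence each $f_i(C_i)$ is constant outside $F$.

Choose a non-constant $f_s$ and subtract this constant. We obtain a non-zero function $f$, supported on $F$, with $Af=(T\,\mathbb Ef-f)/M$. Since $F$ is an EKR set, $Af$ vanishes on $F$. So $f$ is constant on $F$, and is a non-zero multiple of $1_F$.

Therefore $F=\{C:C_s\in X\}$ for a set $X$ of $s$-spaces. Opposite $s$-spaces extend to opposite chambers, so $X$ is a maximal EKR set. If $1<s<n$, Lemma 2 shows that $X$ has density $[s]/([n]T)<1/T$, a contradiction. ∎

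*Proof of Theorems A and B from Proposition 1.* The numbers of generators and of chambers are divisible by $T$. An EKR set of density greater than $1/T$ would therefore properly contain a tight set, which is impossible. This proves the bounds for generators and chambers. The equality cases follow from Lemmas 2 and 3, since pairwise collinear points lie in a generator.

For flags of type $J$, pass to the set of all chambers containing a member of the given set. This is an EKR set of the same density. In the equality case its indicator depends only on $C_s$, for some $s\in\{1,n\}$. It also depends only on $(C_j)_{j\in J}$. If $s\notin J$, it would agree on all pairs of adjacent chambers and be constant. So $s\in J$. Conversely, the listed examples have density $1/T$. ∎

## 4. Multiplication by the exceptional eigenspace

From now on $\Pi=H(2n-1,q^2)$. Put $z=-1/q$. The distance between generators $x,y$ is $n-\dim(x\cap y)$. Reorder the spaces $V_j$ as
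$$(U_0,U_1,U_2,U_3,\dots,U_n)=(V_0,V_n,V_1,V_{n-1},\dots).$$
This is the known second $Q$-polynomial ordering [6]. We derive the formulas we need; those up to (4) hold for every $n\ge3$. By Fact 1, the eigenvalue of $A$ on $U_i$ is
$$\lambda_i=z^{\,n+(n-1)+\dots+(n-i+1)} .$$

Let $m_i=\dim U_i$, and write the projection onto $U_i$ as $f\mapsto m_i\,\mathbb E_y\,\varphi_i(\cdot,y)f(y)$. The *spherical function* $\varphi_i$ depends only on the distance. It equals $1$ at distance $0$ and $\lambda_i$ at distance $n$. For kernels depending only on the distance, put $(\psi,\psi')=\mathbb E_{x,y}\psi\psi'$. The $\varphi_i$ are orthogonal, $(\varphi_i,\varphi_i)=1/m_i$, and the kernel $\psi$ acts on $U_i$ as the scalar $(\psi,\varphi_i)$.

Functions in $U_1$ sum to zero over the $q+1$ generators through an $(n-1)$-space. One of these is nearest to a given generator, and the others are one step further away. Hence $\varphi:=\varphi_1$ equals $z^d$ at distance $d$.

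Thus $\varphi^{2j}(x,y)$ is proportional to the number of $j$-tuples of vectors in $x\cap y$. By Fact 1 and a dimension count, $1,\varphi^2,\dots,\varphi^{2j}$ have the same span as the spherical functions of $V_0,\dots,V_j$. It follows that
$$(\varphi^{2j+1},\varphi^{2l})=(\varphi,\varphi^{2(j+l)})=0\qquad(j+l<n).$$
So $\varphi,\varphi^3,\dots,\varphi^{2j+1}$ have the same span as the spherical functions of $V_n,\dots,V_{n-j}$.

Consequently $\varphi_i$ is a polynomial in $\varphi$ of degree $i$ and of the parity of $i$. Orthogonality gives a recurrence, and evaluating it at distances $0$ and $n$ gives its coefficients:
$$\varphi\varphi_i=\gamma_i\varphi_{i-1}+(1-\gamma_i)\varphi_{i+1},\qquad\gamma_i=\frac{1-z^i}{q^{2n-2i+1}+1}\qquad(1\le i<n).\tag{3}$$
In particular,
$$m_1=1/\gamma_1=\frac{q(q^{2n-1}+1)}{q+1}.\tag{4}$$

Assume henceforth that $n\ge5$ is odd, and put $c_i=m_1\gamma_i$. Then $c_1=1$ and
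$$c_2\le\bar c_2:=q(q-1),\qquad c_3\le\bar c_3:=q^2(q^2-q+1),\qquad c_4\le q^3(q-1)(q^2+1).\tag{5}$$

The next lemma uses the interpretation of Krein parameters due to Cameron, Goethals and Seidel [5].

**Lemma 4.** Let $g\in U_1$ with $\|g\|=1$, and let $1\le i<n$. Then $gU_i\subseteq U_{i-1}\oplus U_{i+1}$, and
$$|\langle gf,h\rangle|\le\sqrt{c_i}\,\|f\|\,\|h\|\qquad(f\in U_{i-1},\ h\in U_i).$$

*Proof.* For orthonormal bases $(g_s)$ of $U_1$ and $(f_t)$ of $U_j$, and any function $h$,
$$\sum_{s,t}\langle g_sf_t,h\rangle^2=m_1m_j\,\mathbb E_{x,y}\,h(x)h(y)\,(\varphi\varphi_j)(x,y).$$
For $j=i$, this vanishes by (3) if $h$ is orthogonal to $U_{i-1}\oplus U_{i+1}$. For $j=i-1$ and $h\in U_i$, it equals $m_1m_{i-1}(\varphi\varphi_i,\varphi_{i-1})\|h\|^2=c_i\|h\|^2$. Choose bases containing $g$ and $f/\|f\|$. ∎

Repeated use of Lemma 4 gives the following upper bounds for the norms of the components of powers of $g$. All other components vanish.
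$$\begin{array}{c|ccccc}&U_0&U_1&U_2&U_3&U_4\\\hline g^2&1&&\sqrt{c_2}\\ g^3&&1+c_2&&\sqrt{c_2c_3}\\ g^4&1+c_2&&(1+c_2+c_3)\sqrt{c_2}&&\sqrt{c_2c_3c_4}\end{array}\tag{6}$$
In particular, $\mathbb Eg^5=\mathbb Eg^7=0$ and
$$\mathbb Eg^6\le(1+c_2)^2+c_2c_3\le(q^2-q+1)(q^4-q^3+q^2-q+1)\le q^6-1.\tag{7}$$

**Lemma 5.** Let $g$ be as in Lemma 4. For $h,h'\in\mathcal R$, on generators or on chambers, we have $\langle gh,h'\rangle=0$ and $\|gh\|\le q^2\|h\|$.

*Proof.* On generators this follows from Lemma 4, since $c_2+c_3\le q^4$.

On chambers, write $h$ as in (1) and condition on $C_n=x$. The conditional mean $\bar h(x)$ lies in $V_1$. For distinct points $P,P'\in x$, the covariance of $1[P\in C_i]$ and $1[P'\in C_j]$ is a constant, say $-t_{ij}$. Summing over $P'$ shows that for $P=P'$ it is $([n]-1)t_{ij}$. Hence the matrix $(t_{ij})$ is positive semidefinite, and
$$\operatorname{Var}(h\mid x)=\sum_{\{P,P'\}\subseteq x}\ \sum_{i,j}t_{ij}\big(v_i(P)-v_i(P')\big)\big(v_j(P)-v_j(P')\big).$$
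This is a non-negative combination of the functions $1[\ell\subseteq x]$, where $\ell$ runs over the lines. It follows that $\mathbb E(h^2\mid x)\in V_0\oplus V_1\oplus V_2$. So $\langle gh,h\rangle=0$, and polarisation gives the first claim.

The generators through a line $\ell$ are those of a Hermitian space of rank $n-2$, and $\varphi$ restricts to the corresponding kernel there. Let $\operatorname{res}$ be the restriction map from $U_1$ to the functions on these generators, with their uniform measure. The operator $\operatorname{res}\circ\operatorname{res}^*$ has kernel $m_1\varphi$. By (4), it is a projection multiplied by $(q^{2n-1}+1)/(q^{2n-5}+1)\le q^4$. Thus $\mathbb E(g^2\mid\ell\subseteq x)\le q^4$. Therefore
$$\|gh\|^2=\|g\bar h\|^2+\mathbb E\big[g^2\operatorname{Var}(h\mid x)\big]\le q^4\|\bar h\|^2+q^4\,\mathbb E\operatorname{Var}(h\mid x)=q^4\|h\|^2.\qquad∎$$

## 5. A variance inequality

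Let $F$ be an EKR set of generators or chambers of density $1/T$. Put $\mu=T1_F$, so that $\mathbb E_Ff:=\langle\mu,f\rangle$ is the average of $f$ over $F$. Decompose $\mu=1+\mu_1+\mu_2+\mu_{\mathcal N}$ according to (2). Let $b_1,b_2,b_{\mathcal N}$ be the squared norms of the last three terms.

Choose $\tau>0$ such that all eigenvalues of $A$ on $\mathcal N$ are at most $1/(\tau M)$. Then
$$B(f,f')=\frac{\langle f-\mathbb Ef,\ (I-\tau MA)(f'-\mathbb Ef')\rangle}{\tau+1}$$
is a positive semidefinite form, and the summands of (2) are $B$-orthogonal. On $\mathcal R$ it equals the inner product. On $U_1=V_n$ it is $L$ times the inner product, where
$$L=\frac{1+\tau q^{n-1}}{\tau+1}.$$
If $f,f'$ are supported on $F$, then $\langle f,Af'\rangle=0$, and hence
$$B(f,f')=\frac{\langle f,f'\rangle+(\tau M-1)\,\mathbb Ef\,\mathbb Ef'}{\tau+1}.\tag{8}$$
In particular $B(\mu,\mu)=M$. Put $r=B(\mu_{\mathcal N},\mu_{\mathcal N})\ge0$. Together with Parseval's identity, we get
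$$M=b_1+b_2+b_{\mathcal N}=Lb_1+b_2+r.\tag{9}$$

The choice $\tau=q$ is always allowed. For this choice, the lower bound on the eigenvalues on $\mathcal N$ gives
$$r\le\frac{1+q^{-n}}{q+1}\,b_{\mathcal N}.\tag{10}$$
If $b_1=0$, then (9) and (10) give $b_{\mathcal N}=0$, so $F$ is tight. **It remains to derive a contradiction from $b_1>0$.**

Assume $b_1>0$, and define
$$a=\sqrt{b_1},\qquad g=\mu_1/a,\qquad\rho=\mathbb E_Fg^2,\qquad\sigma=\rho/b_1-1,\qquad w=M-L\rho,$$
$$\theta_0=\frac{T}{(\tau+1)M},\qquad\theta=\theta_0\Big(1+\frac r{Lb_1}\Big).$$
We have $\|g\|=1$ and $\mathbb E_Fg=a$. So $\sigma\ge0$ is the variance of $g/a$ on $F$.

**Lemma 6.** Suppose that $\theta<1$, and that $k\ge0$ satisfies $\mathbb E_F[gh]\le ak\|h\|$ for all $h\in\mathcal R$. Then
$$Lb_1\sigma\le\theta_0(b_2+r)\tag{11}$$
and
$$(1-\theta_0)(b_2+r)\le w\le r+\frac{k^2}{1-\theta}.\tag{12}$$

*Proof.* The function $\nu=(g/a-1)\mu$ is supported on $F$. It satisfies $\mathbb E\nu=\langle\mu,\nu\rangle=0$ and $\|\nu\|^2=T\sigma$. By (8), $B(\mu,\nu)=0$ and $B(\nu,\nu)=\theta_0M\sigma$.

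For $i=1,2$, put $B_i=B(\mu_i,\mu_i)=B(\mu_i,\mu)$, so $B_1=Lb_1$ and $B_2=b_2$. Cauchy–Schwarz, applied to $\mu_i-(B_i/M)\mu$ and $\nu$, gives
$$B(\mu_i,\nu)^2\le\theta_0\,\sigma B_i(M-B_i).\tag{13}$$

We have $B(\mu_1,\nu)=L(\rho-b_1)=Lb_1\sigma$. So (13) and (9) give (11). Since
$$w=b_2+r-Lb_1\sigma,$$
the lower bound in (12) follows.

Next, $B(\mu_2,\nu)=\mathbb E_F[g\mu_2]/a-b_2\le k\sqrt{b_2}-b_2$. By (13),
$$B(\mu_2,\nu)^2\le\theta_0\sigma b_2(Lb_1+r)=\theta\,b_2\,Lb_1\sigma .$$
Hence $\sqrt{b_2}\le k+\sqrt{\theta Lb_1\sigma}$. By Cauchy–Schwarz, $b_2\le k^2/(1-\theta)+Lb_1\sigma$. This is the upper bound in (12). ∎

## 6. Rank at least seven, and chambers in rank five

Take $\tau=q$, so that $L=(q^n+1)/(q+1)$. By (9), $b_{\mathcal N}-r=(L-1)b_1$. With (10), this gives
$$b_{\mathcal N}\le\frac{q^n-q}{q-q^{-n}}\,b_1\le q^{n-1}b_1,\qquad\theta=\theta_0\frac{b_1+b_{\mathcal N}}{Lb_1}\le\frac{(1+1/M)(1-q^{-n})}{q-q^{-n}}\le\frac1q.$$
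For $h\in\mathcal R$, Lemma 5 and (6) give
$$\mathbb E_F[gh]=a\langle g^2,h\rangle+\langle\mu_{\mathcal N},gh\rangle\le\big(a\sqrt{c_2}+q^2\sqrt{b_{\mathcal N}}\big)\|h\|.$$
So Lemma 6 applies with $k=q+q^{(n+3)/2}$.

**The case $n\ge7$.** By Jensen's inequality and (7),
$$\rho^3\le\mathbb E_Fg^6\le T(q^6-1)\le q^{2n+5}.$$
Thus $\rho\le q^{n-2/3}\le0.63\,q^n$. Since $\rho\ge b_1$,
$$L\rho+r\le\frac\rho{b_1}(b_1+b_{\mathcal N})\le(q^{n-1}+1)\rho\le\tfrac{65}{64}\cdot0.63\,M<0.64\,M.$$
Also $k^2/(1-\theta)\le2(17/16)^2q^{4-n}M<0.29\,M$. By (12), $M=L\rho+w<0.93\,M$, a contradiction.

**The case $n=5$ with $q$ large.** All implied constants here are absolute. We have $r=O(q^8)$ by (10), so (12) gives $b_2\le q^8+O(q^7)$. Therefore
$$b_1\ge\frac{M-b_2}{q^4+1}\ge q^5\big(1-q^{-1}-O(q^{-2})\big).$$
Let $p(t)=t^2(t+1/q)(1+t/q)$. The function $p(\max(t,0))^2$ is convex and is at most $p(t)^2$. Jensen's inequality gives
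$$1+4/q\le p(1)^2\le\mathbb E_F\,p(g/a)^2\le T\,\mathbb E\,p(g/a)^2 .$$
Since $\mathbb Eg^5=\mathbb Eg^7=0$, the right side equals
$$T\left(\frac{\mathbb Eg^4}{q^2b_1^2}+\frac{(1+4q^{-2}+q^{-4})\,\mathbb Eg^6}{b_1^3}+\frac{\mathbb Eg^8}{q^2b_1^4}\right).$$
By (5)–(7),
$$\mathbb Eg^4\le q^2,\qquad \mathbb Eg^6\le q^6\big(1-2/q+O(q^{-2})\big),\qquad \mathbb Eg^8\le q^{12}\big(1+O(q^{-1})\big).$$
Hence the right side is at most $1+3/q+O(q^{-2})$. This is a contradiction once $q$ is at least an absolute constant $q_0$.

## 7. Generators in rank five

It remains to treat generators of $H(9,q^2)$ for every $q$. Sharper estimates are needed here, because the generators within distance two of a fixed generator form an EKR set asymptotically as large as a point-pencil.

Now $M=q^9$ and $\mathcal N=U_3\oplus U_4\oplus U_5$, with eigenvalues $q^{-12}$, $q^{-14}$ and $-q^{-15}$. So we may take $\tau=q^3$, which gives
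$$L=\frac{q^7+1}{q^3+1},\qquad\theta_0=\frac{1+q^{-9}}{q^3+1}.$$
Let $b_i$ be the squared norm of the $U_i$-component of $\mu$, and put
$$\beta=b_3/b_1,\qquad\Delta=L-1-\beta .$$
From the definition of $B$,
$$r=\frac{1-q^{-2}}{q^3+1}\,b_4+q^{-3}b_5\le q^{-3}(b_4+b_5).$$
By (9), $b_4+b_5-r=\Delta b_1$. Therefore $0\le\Delta\le L-1$, and
$$r\le\frac{\Delta b_1}{q^3-1},\qquad b_4\le\frac{q^3\Delta b_1}{q^3-1},\qquad\theta\le\theta_0\Big(1+\frac{\Delta}{(q^3-1)L}\Big)\le\frac1{q^3}+\frac1{q^6(q^3-1)}.\tag{14}$$

By Lemma 4, Lemma 6 applies with $k=\sqrt{c_2}+\sqrt{c_3\beta}$. By (5),
$$k^2\le K-\bar c_3\Delta,\qquad\text{where } K=\Big(\sqrt{\bar c_2}+\sqrt{\bar c_3(L-1)}\Big)^2.\tag{15}$$
Pairing $\mu$ with the three rows of (6) gives
$$\rho\le1+\sqrt{c_2b_2},\tag{16}$$
$$\mathbb E_Fg^3/a\le1+c_2+\sqrt{c_2c_3\beta},\tag{17}$$
$$\mathbb E_Fg^4\le1+c_2+(1+c_2+c_3)\sqrt{c_2b_2}+\sqrt{c_2c_3c_4b_4}.\tag{18}$$
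We also use $b_1\le M/L$, from (9). All decimal bounds below are rounded in the safe direction.

### The case $q\ge4$

Put $\varepsilon=q^{-3}\le1/64$, $u=1+1.02\,\varepsilon$ and $Y=q^9/(q+1)$. We have $\bar c_3(L-1)\le Y$ and $\bar c_2\le\varepsilon^2Y$, so $K\le Yu^2$. By (14),
$$\frac1{1-\theta_0}\le\frac1{1-\theta}\le u,\qquad r\le2q^2\Delta\le\bar c_3\Delta .$$
Hence (12) and (15) give $w\le Yu^3$ and $b_2\le Yu^4$.

Substitute these bounds and (16) into $M=L\rho+w$, and divide by $Y$. Since $L=q^4(1+q^{-7})/(1+\varepsilon)\le q^4$, we get
$$q+1\le\frac{q+1}{q^5}+\frac{(1+q^{-7})u^2}{1+\varepsilon}\sqrt{q^2-1}+u^3 .$$
The coefficient of the square root is at most $1+1.05\,\varepsilon$. Also $u^3\le1+3.11\,\varepsilon$ and $\sqrt{q^2-1}\le q-1/(2q)$. It follows that
$$\frac{q^2}2\le\frac{q+1}{q^2}+1.05\,q+3.11 .$$
This is false for every $q\ge4$.

### The case $q=3$

Here $M=19683$ and $L=547/7$, with $c_2\le6$, $c_3\le63$ and $c_4\le540$. We have
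$$K<5207.6,\quad\theta<0.0371,\quad\theta_0<0.03572,\quad b_1<252,\quad r\le9.7\,\Delta .$$
By (12) and (15),
$$w\le5409-55\Delta,\qquad b_2\le5610-57\Delta,\qquad\rho=(M-w)/L>182.6 .$$
Now (16) gives $181.6^2\le33660-342\Delta$, so $\Delta<2$. By (14), $b_4<540$. Then (18) gives the contradiction
$$33000<\rho^2\le\mathbb E_Fg^4\le7+70\sqrt{33660}+540\sqrt{378}<24000 .$$

### The case $q=2$

We use the exact values
$$M=512,\quad L=\tfrac{43}3,\quad\theta_0=\tfrac{57}{512},\quad c_2=\tfrac{171}{86},\quad c_3=\tfrac{513}{44},\quad c_4=\tfrac{285}8,\quad\beta=\tfrac{40}3-\Delta .$$
If $b_1>21.3$, then $\rho\ge b_1$ and (16) give $b_2>207$. Then $Lb_1+b_2>512$, contrary to (9). So $b_1\le21.3$, and (14) yields
$$r\le3.05\,\Delta,\qquad b_4\le24.35\,\Delta,\qquad1-\theta\ge0.88867-0.00111\,\Delta .$$
By concavity of the square root,
$$\sqrt{c_2c_3\beta}\le17.582-0.659\,\Delta.\tag{19}$$
Consequently
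$$k^2=c_2+c_3\beta+2\sqrt{c_2c_3\beta}\le192.61-12.97\,\Delta\le(1-\theta)(216.8-14.3\,\Delta).$$
By (12), $w\le216.8-11.25\,\Delta$. The identity $M=L\rho+w$ and the lower bound in (12) now give
$$\rho\ge20.59+0.78\,\Delta,\qquad b_2+r\le244-12.6\,\Delta,\qquad\sqrt{c_2b_2}\le22.03-0.56\,\Delta.\tag{20}$$
By (9), $Lb_1\ge268$. So (11) gives $\sigma\le\theta_0\cdot244/268<0.102$.

By (17), (19) and (20), the covariance of $g/a$ and $g^2$ on $F$ satisfies
$$\mathbb E_Fg^3/a-\rho\le-1.43\,\Delta .$$
Cauchy–Schwarz gives $(1.43\,\Delta)^2\le\sigma\,(\mathbb E_Fg^4-\rho^2)$. Hence
$$\mathbb E_Fg^4\ge\rho^2+20\Delta^2\ge423.9+32.1\,\Delta+20\Delta^2 .$$
On the other hand, (18), (20) and $2\sqrt\Delta\le1+\Delta$ give
$$\mathbb E_Fg^4\le325.7-8.2\,\Delta+142\sqrt\Delta\le396.7+62.8\,\Delta .$$
Thus $20\Delta^2-30.7\,\Delta+27.2\le0$. This quadratic has negative discriminant, a contradiction.

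So $b_1=0$ in every case. This proves Proposition 1, and with it Theorems A and B. ∎

## References

1. P. Abramenko, *Twin Buildings and Applications to S-Arithmetic Groups*, Lecture Notes in Math. 1641, Springer, 1996.
2. A. E. Brouwer, The complement of a geometric hyperplane in a generalized polygon is usually connected, in *Finite Geometry and Combinatorics*, LMS Lecture Note Ser. 191, 1993.
3. A. E. Brouwer, The eigenvalues of oppositeness graphs in buildings of spherical type, *Contemp. Math.* 531 (2010).
4. A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
5. P. J. Cameron, J.-M. Goethals, J. J. Seidel, The Krein condition, spherical designs, Norton algebras and permutation groups, *Indag. Math.* 40 (1978).
6. L. Chihara, D. Stanton, Association schemes and quadratic transformations for orthogonal polynomials, *Graphs Combin.* 2 (1986).
7. J. De Beule, P. Heering, S. Mattheus, K. Metsch, The largest sets of non-opposite chambers in spherical buildings of type $B$, arXiv:2505.14322.
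8. J. De Beule, S. Mattheus, K. Metsch, An algebraic approach to Erdős–Ko–Rado sets of flags in spherical buildings, *J. Combin. Theory Ser. A* 192 (2022); arXiv:2007.01104.
9. M. Geck, G. Pfeiffer, *Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras*, Oxford, 2000.
10. F. Ihringer, K. Metsch, On the maximum size of Erdős–Ko–Rado sets in $H(2d+1,q^2)$, *Des. Codes Cryptogr.* 72 (2014).
11. K. Metsch, A note on Erdős–Ko–Rado sets of generators in Hermitian polar spaces, arXiv:1502.05259.
12. B. Mühlherr, M. Ronan, Local to global structure in twin buildings, *Invent. Math.* 122 (1995).
13. V. Pepe, L. Storme, F. Vanhove, Theorems of Erdős–Ko–Rado type in polar spaces, *J. Combin. Theory Ser. A* 118 (2011).
14. D. Stanton, Some Erdős–Ko–Rado theorems for Chevalley groups, *SIAM J. Algebraic Discrete Methods* 1 (1980).
15. J. Tits, *Buildings of Spherical Type and Finite BN-Pairs*, Lecture Notes in Math. 386, Springer, 1974.
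16. F. Vanhove, *Incidence Geometry from an Algebraic Graph Theory Point of View*, PhD thesis, Ghent University, 2011.
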